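\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}
\usepackage{mathrsfs}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\GT{{\mathbb S}}
\newcommand\D{\mathbb D}
\newcommand\F{\mathscr F}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\epsi{\varepsilon}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\wh{\widehat}
\newcommand\Dim{\operatorname{Dim}}
\newcommand\Rpol{R^{\operatorname{pol}}}
\newcommand\zw{{z,z',w,w'}}
\newcommand\pd{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
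\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Generating series and Markov generators]
{Generating series and the Markov generators on the dual object to the
infinite-dimensional unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The paper concerns the four-parameter family of Markov processes on the dual
object to $U(\infty)$ constructed by Borodin and Olshanski. Olshanski (Adv.
Math. 2016) proved that their generators are given by explicit second order
differential operators on the representation ring of the unitary groups. His
argument passes through extrapolation from integer parameters, particle-hole
duality, and multivariate Hahn and Jacobi polynomials.

We give a direct proof, which treats all complex values of the parameters at
once. It consists of a telescoping identity for the coefficients of the operator
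and an application of the Leibniz rule to the Vandermonde determinant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sect1}

\subsection{Preliminaries}

The extreme characters of the group $U(\infty)$ are labelled by the points of a
locally compact space $\Om$. The character with label $\om$ is the product, over
the eigenvalues $u$ of a matrix, of a function
$\Phi(u;\om)=\sum_{n\in\Z}\wh\varphi_n(\om)u^n$, see Voiculescu \cite{Vo76}.

Borodin and Olshanski \cite{BO-Dyn} constructed Feller processes $X_\zw$ on $\Om$
out of a consistent sequence of Markov chains on the highest weights of $U(1)$,
$U(2)$, \dots\,. Their construction prescribes the action of the generator on the
Toeplitz minors $\det[\wh\varphi_{\mu_i-i+j}]$. In an appendix without proofs they
also announced a formula for the generator as a second order differential
operator.

\subsection{The result}

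Olshanski \cite{Ols-Ring} introduced the representation ring $R$ of the unitary
groups, an algebra of formal series in variables $\varphi_n$, $n\in\Z$. It carries
an explicit operator
$$
\D_\zw=\sum_{m,n\in\Z}A_{mn}\frac{\pd^2}{\pd\varphi_m\pd\varphi_n}
+\sum_{n\in\Z}B_n\frac{\pd}{\pd\varphi_n},
$$
where the $B_n$ are linear forms and the $A_{mn}$ are infinite quadratic forms
(Definition \ref{defD}). In informal terms, his main theorem is the following.

\begin{theorem}[Olshanski]\label{thm1}
In the coordinates $\wh\varphi_n$, the generator of the process $X_\zw$ is the
operator\/ $\D_\zw$.
\end{theorem}

Our aim is a short proof of this theorem. We prove both its precise form
\cite[Theorem 7.1]{Ols-Ring} and the stronger algebraic form \cite[Theorem
7.5]{Ols-Ring}, in which the parameters are arbitrary complex numbers. These are
Theorems \ref{thmMain} and \ref{thmAlg} below.

\subsection{Comparison of the two proofs}

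The only earlier proof known to us is that of \cite[Sections 7--9]{Ols-Ring}.
There the operator prescribed on the minors is first compared with $\D_\zw$ in
degrees $\le2$, by a computation. Then it is shown to have order $\le2$. For this
purpose $z$ and $w$ are specialized to integers, $R$ is replaced by finitely
generated quotients, particles are exchanged with holes, and the resulting
multivariate Hahn operator is intertwined with a multivariate Jacobi operator by
comparing their eigenfunctions. General parameters are reached by extrapolation.

We need none of these steps. Put $\Phi(u)=\sum\varphi_nu^n$. Our starting point is
that the infinite sums $A_{mn}$ telescope:
\begin{equation}\label{eqKey}
(u-v)\sum_{m,n\in\Z}A_{mn}u^mv^n
=(1-u)(1-v)\left(u\frac{\pd}{\pd u}-v\frac{\pd}{\pd v}\right)\Phi(u)\Phi(v).
\end{equation}
The generating series of the minors of order $N$ is
$\prod_{i<j}(u_i-u_j)\cdot\Phi(u_1)\dots\Phi(u_N)$, and its first factor supplies
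exactly the differences that \eqref{eqKey} requires. So $\D_\zw$ acts on this
series as a differential operator in $u_1,\dots,u_N$. The Leibniz rule shows that
the latter is a sum of $N$ operators in one variable each, and these are the jump
rates of the $N$th Markov chain.

The proof of Theorem \ref{thmAlg} quotes nothing. For Theorem \ref{thmMain} we
quote only the existence theorem of \cite{BO-Dyn}, which defines the processes in
question.

\subsection{Related works}

The definitions and most of the notation come from \cite{Ols-Ring}, see also the
survey \cite{Ols-ICM}. The propositions in Sections \ref{sect2} and \ref{sect3} are
routine facts needed to make sense of the theorem. They can be found in
\cite{Ols-Ring} and are reproved here for completeness; in Propositions
\ref{propDef} and \ref{propGen} the argument is the same as there.

The generating series of the minors goes back to Voiculescu \cite{Vo76}, and in
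\cite{Ols-Ring} it serves to define a basis of $R$. Borodin and Gorin \cite{BG}
describe Markov chains on highest weights by their action on Schur generating
functions, which in their case is a multiplication. Differential operators
conjugated by the Vandermonde are a classical tool, applied to such generating
functions in Bufetov-Gorin \cite{BuG}. Moving an operator from one side of a
Cauchy-type kernel to the other is also a standard device, see Macdonald
\cite[Chapter VI]{Ma95}, Sergeev-Veselov \cite{SV}, Desrosiers-Halln\"as \cite{DH}.
What we add is the identity \eqref{eqKey} and the observation that it makes this
device applicable to $\D_\zw$.

\subsection{Organization of the paper}

Sections \ref{sect2} and \ref{sect3} describe the two operators to be compared. In
Section \ref{sect4} the main theorem is stated and reduced to two claims, which are
proved in Section \ref{sect5}. Section \ref{sect6} is an appendix, not needed for
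the main theorem. It shows that the connection with the Jacobi operators, a
by-product of the original proof, also follows from \eqref{eqKey}.

\section{The algebra $R$ and the operator $\D_\zw$}\label{sect2}

\subsection{The algebra $R$}

Let $R$ be the algebra of complex formal power series of bounded degree in the
variables $\varphi_n$, $n\in\Z$. Let $I_k\subset R$ consist of the series in which
every monomial involves some $\varphi_n$ with $|n|>k$. These ideals define a
Hausdorff topology on $R$, called \emph{$I$-adic}, in which the subalgebra $\Rpol$
of polynomials is dense. We also set
$$
\varphi:=\sum_{n\in\Z}\varphi_n, \qquad J:=(\varphi-1)R, \qquad \wh R:=R/J.
$$

For an arbitrary vector $\nu\in\Z^N$, $N\ge1$, put
$$
\si_\nu:=\det[\varphi_{\nu_i-i+j}]_{i,j=1}^N\in\Rpol.
$$
The vectors with $\nu_1\ge\dots\ge\nu_N$ are called \emph{signatures}; they form
the set $\GT_N$. Let $\F$ be the linear span of the elements $\si_\la$ with
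$\la\in\GT_1\cup\GT_2\cup\cdots$.

\begin{proposition}\label{propDense}
The subspace $\C1+\F$ is dense in $R$.
\end{proposition}

\begin{proof}
Call $\sum n_i^2$ the weight of a monomial $\varphi_{n_1}\dots\varphi_{n_N}$. For
$\la\in\GT_N$ the numbers $\la_i-i$ strictly decrease. So, by the rearrangement
inequality, the diagonal term $\varphi_{\la_1}\dots\varphi_{\la_N}$ of $\si_\la$ has
strictly smaller weight than the other terms. Thus, modulo $\F$, every monomial of
degree $N\ge1$ is a combination of monomials of the same degree and larger weight.
Iterating until the weights exceed $Nk^2$, we see that it lies in $\F+I_k$ for
every $k$.
\end{proof}

\subsection{The operator $\D_\zw$}

Fix $(\zw)\in\C^4$ and put
$$
r_+(x):=(x-z)(x-z'), \qquad r_-(x):=(x+w)(x+w').
$$

\begin{definition}[{\cite[Definition 4.1]{Ols-Ring}}]\label{defD}
We set
$$
\D=\D_\zw:=\sum_{m,n\in\Z}A_{mn}\frac{\pd^2}{\pd\varphi_m\pd\varphi_n}
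+\sum_{n\in\Z}B_n\frac{\pd}{\pd\varphi_n}.
$$
Here
\begin{equation}\label{eqB}
B_n=r_+(n-1)\varphi_{n-1}+r_-(n+1)\varphi_{n+1}-(r_+(n)+r_-(n))\varphi_n,
\end{equation}
and for $m\ge n$
\begin{equation}\label{eqA}
\begin{aligned}
A_{mn}=A_{nm}={}&\sum_{p=0}^\infty(m-n+2p+1)
(\varphi_{m+p+1}\varphi_{n-p}+\varphi_{m+p}\varphi_{n-p-1})\\
&-(m-n)\varphi_m\varphi_n-2\sum_{p=1}^\infty(m-n+2p)\varphi_{m+p}\varphi_{n-p}.
\end{aligned}
\end{equation}
\end{definition}

\begin{proposition}\label{propDef}
Termwise application of\/ $\D$ defines a continuous operator on $R$.
\end{proposition}

\begin{proof}
Each monomial in \eqref{eqA} is $\varphi_k\varphi_l$ with $k\ge m\ge n\ge l$, and
\eqref{eqB} shifts an index by at most $1$. So $\D$ keeps the degree of a monomial
and lowers the largest absolute value of its indices by at most $1$. Hence a given
monomial occurs in the images of only finitely many monomials, and
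$\D I_{k+1}\subseteq I_k$.
\end{proof}

The next lemma says that $A_{mn}$ is a mixed second difference. It is the source of
\eqref{eqKey}.

\begin{lemma}\label{lemS}
Put
$$
S_{mn}:=\sum_{\substack{k+l=m+n+1\\ k>m}}(k-l)\varphi_k\varphi_l\in R.
$$
Then for all $m,n\in\Z$
\begin{gather}
S_{m-1,n}-S_{m,n-1}=(m-n)\varphi_m\varphi_n,\label{eqS1}\\
A_{mn}=S_{mn}+S_{m-1,n-1}-S_{m-1,n}-S_{m,n-1}.\label{eqS2}
\end{gather}
\end{lemma}

\begin{proof}
The elements $S_{m-1,n}$ and $S_{m,n-1}$ are the sums of
$(m-n+2p)\varphi_{m+p}\varphi_{n-p}$ over $p\ge0$ and over $p\ge1$, respectively.
This gives \eqref{eqS1} and shows that the second line of \eqref{eqA} is
$-S_{m-1,n}-S_{m,n-1}$. The sum in the first line is $S_{mn}+S_{m-1,n-1}$. So
\eqref{eqS2} holds for $m\ge n$.

To extend it to all $m,n$ it is enough to know that $S_{mn}=S_{nm}$. For $m>n$, the
difference $S_{nm}-S_{mn}$ is the sum of $(k-l)\varphi_k\varphi_l$ over the pairs
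with $k+l=m+n+1$ and $n<k,l\le m$. It changes sign under $k\leftrightarrow l$ and
so vanishes.
\end{proof}

\begin{proposition}\label{propJ}
The operator\/ $\D$ commutes with multiplication by $\varphi$. Hence it preserves
$J$ and induces an operator\/ $\wh\D$ on $\wh R$.
\end{proposition}

\begin{proof}
By continuity it suffices to test this on $\psi\in\Rpol$. We have
$$
\D(\varphi_m\psi)-\varphi_m\D\psi
=B_m\psi+2\sum_nA_{mn}\frac{\pd\psi}{\pd\varphi_n},
$$
with a finite sum over $n$. Both $B_m$ and $A_{mn}$ have the form $T_m-T_{m-1}$,
where $T_m=r_-(m+1)\varphi_{m+1}-r_+(m)\varphi_m$ and $T_m=S_{mn}-S_{m,n-1}$,
respectively. In both cases $T_m\to0$ in $R$ as $m\to\pm\infty$. So summation over
$m\in\Z$ gives $\D(\varphi\psi)-\varphi\D\psi=0$.
\end{proof}

\section{The space $\Om$ and the Markov processes}\label{sect3}

\subsection{The space $\Om$}

The points of $\Om$ are the collections $\om=(\al^\pm,\be^\pm,\de^\pm)$, where
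$\al^+,\al^-,\be^+,\be^-$ are weakly decreasing sequences of nonnegative numbers,
$\de^+,\de^-$ are real numbers, and
$$
\ga^\pm:=\de^\pm-\sum_{i=1}^\infty(\al^\pm_i+\be^\pm_i)\ge0, \qquad
\be^+_1+\be^-_1\le1.
$$
The topology is that of coordinatewise convergence. The functions $\wh\varphi_n$ on
$\Om$ are defined by the Laurent expansion on the circle $|u|=1$
$$
\sum_{n\in\Z}\wh\varphi_n(\om)u^n=\Phi(u;\om):=
e^{\ga^+(u-1)+\ga^-(u^{-1}-1)}
\prod_{i=1}^\infty\frac{1+\be_i^+(u-1)}{1-\al_i^+(u-1)}\,
\frac{1+\be_i^-(u^{-1}-1)}{1-\al_i^-(u^{-1}-1)}.
$$

A polynomial $\psi\in\Rpol$ determines both an element of $\wh R$ and, through
$\varphi_n\mapsto\wh\varphi_n$, a function on $\Om$. The main theorem identifies
these two objects. This is legitimate for the following reason.

\begin{proposition}\label{propId}
If $\psi\in\Rpol$ lies in $J$ or vanishes as a function on $\Om$, then $\psi=0$.
\end{proposition}

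\begin{proof}
Let $\psi$ involve only variables $\varphi_n$ with $|n|<k$. Take $\om$ with
$\al^\pm=0$, $\ga^\pm=0$, and $\be^\pm_i=0$ for $i>k$. Then
\begin{equation}\label{eqFin}
\Phi(u;\om)=u^{-k}\prod_{i=1}^{2k}(t_i+(1-t_i)u),
\end{equation}
where $t=(1-\be^+_1,\dots,1-\be^+_k,\be^-_1,\dots,\be^-_k)$ sweeps out a subset of
$\R^{2k}$ with nonempty interior. Substituting the coefficients of \eqref{eqFin} for
the $\varphi_n$ is a homomorphism $R\to\C$ that kills $J$. So under either
hypothesis it kills $\psi$, for these $t$ and hence for all $t\in\C^{2k}$. By
factorization, every Laurent polynomial $\sum_{|n|\le k}x_nu^n$ with $\sum x_n=1$
has the form \eqref{eqFin} with complex $t$. The coefficients $x_n$ with $|n|<k$ are
unconstrained, so $\psi=0$.
\end{proof}

Accordingly, we write $\wh\psi$ for both objects. In particular, $\wh\F$ is at the
same time a subspace of $\wh R$ and a space of functions on $\Om$.

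\subsection{The jump rates}

Let $\epsi_1,\dots,\epsi_N$ be the standard basis of $\Z^N$. For $\nu\in\Z^N$ put
\begin{equation}\label{eqr}
\begin{gathered}
r(\nu,\nu+\epsi_i):=r_+(\nu_i-i+1), \qquad r(\nu,\nu-\epsi_i):=r_-(\nu_i-i+N),\\
r(\nu,\nu):=c_N-\sum_{i=1}^N\bigl(r(\nu,\nu+\epsi_i)+r(\nu,\nu-\epsi_i)\bigr),
\end{gathered}
\end{equation}
and $r(\nu,\mu):=0$ for all other $\mu\in\Z^N$. Here
$$
c_N:=(z+z'+w+w')\frac{N(N-1)}2+\frac{(2N-1)N(N-1)}3.
$$
Since $c_N$ is the sum of $(z+z'+w+w')k+2k^2$ over $k=0,\dots,N-1$, we have
\begin{equation}\label{eqc}
c_N=\sum_{k=0}^{N-1}\bigl(r_+(-k)+r_-(k)\bigr)-N\bigl(r_+(0)+r_-(0)\bigr).
\end{equation}

The matrix of jump rates of the $N$th chain of Borodin and Olshanski is
$$
Q_N(\nu,\mu):=\frac{\Dim_N\mu}{\Dim_N\nu}\,r(\nu,\mu), \qquad \nu,\mu\in\GT_N,
$$
where $\Dim_N\nu=\prod_{i<j}(\nu_i-\nu_j+j-i)/(j-i)$. The constant $c_N$ is the one
that makes its row sums vanish, see \cite[Section 5.2]{BO-Dyn}.

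\subsection{The Feller semigroups}

The quadruple $(\zw)$ is called \emph{admissible} if $r_+(n)>0$ and $r_-(n)>0$ for
all $n\in\Z$, and $z+z'+w+w'>-1$. As usual, $C_0(\,\cdot\,)$ is the Banach space of
continuous functions that tend to $0$ at infinity.

\begin{theorem}[Borodin-Olshanski]\label{thmBO}
Let $(\zw)$ be admissible.

{\rm(i)} For each $N\ge1$, the matrix $Q_N$ defines a non-exploding Markov chain on
$\GT_N$ with a Feller semigroup $P_N(t)$. Its generator is $f\mapsto Q_Nf$, with
domain $\{f\in C_0(\GT_N): Q_Nf\in C_0(\GT_N)\}$.

{\rm(ii)} The formula $\La^\infty_N(\om,\mu):=\Dim_N\mu\cdot\wh\si_\mu(\om)$ defines
a Markov kernel from $\Om$ to $\GT_N$, which maps $C_0(\GT_N)$ into $C_0(\Om)$.

{\rm(iii)} There is a unique Feller semigroup $P_\infty(t)$ on $C_0(\Om)$ such that
$P_\infty(t)\La^\infty_N=\La^\infty_NP_N(t)$ for all $N\ge1$ and $t\ge0$.
\end{theorem}

See \cite[Propositions 2.4 and 4.6, Section 3, Theorems 5.4 and 6.1]{BO-Dyn}, and
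for (ii) also \cite[Corollary 2.11]{BO-Appr}. By definition, $X_\zw$ is the process
with semigroup $P_\infty(t)$. Its generator is denoted by $A_\zw$.

\begin{proposition}\label{propGen}
For admissible parameters and $\mu\in\GT_N$, the function $\wh\si_\mu$ is in the
domain of $A_\zw$, and
$A_\zw\wh\si_\mu=\sum_{\nu\in\GT_N}r(\nu,\mu)\wh\si_\nu$.
\end{proposition}

\begin{proof}
Let $f_\mu$ be the indicator function of $\{\mu\}$ divided by $\Dim_N\mu$. Then
$\La^\infty_Nf_\mu=\wh\si_\mu$, and $Q_Nf_\mu$ is the finite sum
$\sum_{\nu\in\GT_N}r(\nu,\mu)f_\nu$. Since $\La^\infty_N$ is a bounded operator, it
remains to differentiate $P_\infty(t)\wh\si_\mu=\La^\infty_NP_N(t)f_\mu$ at $t=0$.
\end{proof}

\section{The main theorem}\label{sect4}

\subsection{Formulation}

\begin{theorem}[Main Theorem; {\cite[Theorem 7.1]{Ols-Ring}}]\label{thmMain}
Let $(\zw)$ be admissible. The generator $A_\zw$ preserves $\wh\F\subset C_0(\Om)$,
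the operator\/ $\wh\D_\zw$ preserves $\wh\F\subset\wh R$, and the two operators
agree on $\wh\F$.
\end{theorem}

It is a separate result, proved in \cite{Ols-FAA} and quoted in \cite{Ols-Ring},
that $\wh\F$ is a core for $A_\zw$. Thus the theorem determines the generator
completely. That result plays no part in the proof.

In view of Propositions \ref{propJ}, \ref{propId}, and \ref{propGen}, Theorem
\ref{thmMain} is an immediate consequence of the next one.

\begin{theorem}[{\cite[Theorem 7.5]{Ols-Ring}}]\label{thmAlg}
For every $(\zw)\in\C^4$ one has
\begin{equation}\label{eqMain}
\D_\zw\si_\mu=\sum_{\nu\in\GT_N}r(\nu,\mu)\si_\nu, \qquad \mu\in\GT_N, \quad
N=1,2,\dots\,.
\end{equation}
Moreover, $\D_\zw$ is the only continuous linear operator on $R$ that kills $1$ and
satisfies \eqref{eqMain}.
\end{theorem}

The operator characterized by these properties is called $\mathbb A_\zw$ in
\cite{Ols-Ring}, so the theorem says that $\mathbb A_\zw=\D_\zw$.

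\subsection{Plan of proof}

Fix $N\ge1$. We work with formal series $\sum_{n\in\Z^N}\psi_nu^n$, where
$\psi_n\in R$ and $u^n=u_1^{n_1}\dots u_N^{n_N}$. One may multiply such a series by
a complex Laurent polynomial or apply to it $\theta_i:=u_i\,\pd/\pd u_i$. The
operator $\D$ acts on the coefficients and commutes with both operations. Two
infinite series will be multiplied only when they depend on disjoint sets of
variables, and no series will ever be divided by anything.

Put
$$
\Phi(u):=\sum_{n\in\Z}\varphi_nu^n, \qquad F:=\Phi(u_1)\dots\Phi(u_N), \qquad
V:=\prod_{i<j}(u_i-u_j)=\det[u_i^{N-j}],
$$
and for $i\ne j$ introduce the polynomials
$$
V_{ij}:=(1-u_i)(1-u_j)\frac{V}{u_i-u_j}=-V_{ji}.
$$
Next, consider two operators in a single variable $u$, with $\theta:=u\,d/du$:
\begin{align*}
L&:=(u-1)\,r_+(\theta)+(u^{-1}-1)\,r_-(\theta),\\
K&:=(u-1)\,r_+(\theta-N+1)+(u^{-1}-1)\,r_-(\theta).
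\end{align*}
Let $L_i$ and $K_i$ be their copies acting in $u_i$, and set
$$
H:=V\sum_{i=1}^NL_i+2\sum_{i=1}^N\sum_{j:\,j\ne i}V_{ij}\theta_i, \qquad
M:=c_N+\sum_{i=1}^NK_i.
$$

\begin{claim}\label{claim1}
One has $\D(VF)=HF$.
\end{claim}

\begin{claim}\label{claim2}
One has the identity of differential operators $H=M\circ V$, where $V$ acts by
multiplication.
\end{claim}

\begin{proof}[Deduction of Theorem \ref{thmAlg}]
Let $\rho:=(N-1,\dots,1,0)$. The $i$th row of the determinant
$VF=\det[u_i^{N-j}\Phi(u_i)]$ depends on $u_i$ only. Extracting coefficients row by
row, we get
$$
VF=\sum_{\nu\in\Z^N}\si_\nu u^{\nu+\rho}.
$$
Since $\theta_i$ multiplies $u^{\nu+\rho}$ by $\nu_i-i+N$, the definition
\eqref{eqr} means precisely that
$$
Mu^{\nu+\rho}=\sum_{\mu\in\Z^N}r(\nu,\mu)u^{\mu+\rho}.
$$
The two claims give $\D(VF)=M(VF)$. The coefficient of $u^{\mu+\rho}$ in this
equality is
$$
\D\si_\mu=\sum_{\nu\in\Z^N}r(\nu,\mu)\si_\nu.
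$$
If $\mu$ is a signature and $\nu=\mu\pm\epsi_i$ is not, then $\nu_{j+1}=\nu_j+1$ for
some $j$, so the determinant $\si_\nu$ has two equal rows and vanishes. This proves
\eqref{eqMain}. Finally, $\D1=0$, the continuity of $\D$ is Proposition
\ref{propDef}, and uniqueness follows from Proposition \ref{propDense}.
\end{proof}

\section{Proof of the claims}\label{sect5}

\subsection{Proof of Claim \ref{claim1}}

Form the series
$$
B(u):=\sum_n B_nu^n, \qquad A(u,v):=\sum_{m,n}A_{mn}u^mv^n, \qquad
S(u,v):=\sum_{m,n}S_{mn}u^mv^n.
$$
Formula \eqref{eqB} says that $B=L\Phi$. The two formulas of Lemma \ref{lemS} say
that
\begin{gather*}
(u-v)S(u,v)=\left(u\frac{\pd}{\pd u}-v\frac{\pd}{\pd v}\right)\Phi(u)\Phi(v),\\
A(u,v)=(1-u)(1-v)S(u,v).
\end{gather*}
Together they give \eqref{eqKey}. Taking $(u,v)=(u_i,u_j)$ there and multiplying by
the polynomial $V/(u_i-u_j)$, we obtain
$$
VA(u_i,u_j)=V_{ij}\,(\theta_i-\theta_j)\,\Phi(u_i)\Phi(u_j).
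$$

The coefficients of $F$ are the products $\varphi_{n_1}\dots\varphi_{n_N}$. Applying
$\D$ to them by the product rule gives
$$
\D F=\sum_iB(u_i)\prod_{k\ne i}\Phi(u_k)
+2\sum_{i<j}A(u_i,u_j)\prod_{k\ne i,j}\Phi(u_k).
$$
Therefore
$$
\D(VF)=V\,\D F=V\sum_iL_iF+2\sum_{i<j}V_{ij}(\theta_i-\theta_j)F=HF,
$$
as claimed. \qed

\subsection{Proof of Claim \ref{claim2}}

\emph{Step} 1. We compare the terms of positive order. The sign $\equiv$ will mean
equality up to an operator of multiplication by a Laurent polynomial.

The polynomials $r_\pm$ are monic of degree $2$. So the coefficient of $\theta^2$ in
$K$ is $(u-1)+(u^{-1}-1)=(u-1)^2/u$, and $K\equiv L-2(N-1)(u-1)\theta$. Also,
$\theta_iV=u_i\sum_{j:\,j\ne i}V/(u_i-u_j)$. By the Leibniz rule,
\begin{align*}
K_i\circ V&\equiv VK_i+2\,\frac{(u_i-1)^2}{u_i}\,(\theta_iV)\,\theta_i\\
&\equiv VL_i+2(u_i-1)V\sum_{j:\,j\ne i}\left(\frac{u_i-1}{u_i-u_j}-1\right)\theta_i
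=VL_i+2\sum_{j:\,j\ne i}V_{ij}\theta_i.
\end{align*}
Summing over $i$, we get $M\circ V\equiv H$.

\emph{Step} 2. It remains to check that the two operators agree on the constant
function $1$, that is,
\begin{equation}\label{eqMV}
MV=V\sum_{i=1}^N\bigl(r_+(0)(u_i-1)+r_-(0)(u_i^{-1}-1)\bigr).
\end{equation}

For any operator $T$ in one variable, $(T_1+\dots+T_N)V$ is the sum of the $N$
determinants obtained from $\det[u_i^{N-j}]$ by applying $T$ to one column. The
columns are $u^k$ with $0\le k\le N-1$. Replacing $u^k$ by $u^{k+1}$ creates two
equal columns unless $k=N-1$, and replacing it by $u^{k-1}$ does so unless $k=0$.
Taking for $T$ the multiplication by $u^{\pm1}$, we see that the two surviving
determinants equal $V\sum_iu_i^{\pm1}$. Now take $T=K$. Since
$$
Ku^k=r_+(k-N+1)(u^{k+1}-u^k)+r_-(k)(u^{k-1}-u^k),
$$
we obtain
$$
MV=V\left(c_N+r_+(0)\sum_{i=1}^Nu_i+r_-(0)\sum_{i=1}^Nu_i^{-1}
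-\sum_{k=0}^{N-1}\bigl(r_+(-k)+r_-(k)\bigr)\right).
$$
By \eqref{eqc}, this is \eqref{eqMV}. \qed

\medskip

Theorems \ref{thmAlg} and \ref{thmMain} are now proved.

\section{Appendix: the Jacobi operators}\label{sect6}

Here we recover \cite[Theorem 1.2]{Ols-Ring}. Let $k,l$ be nonnegative integers with
$m:=k+l\ge1$, and let $(\zw)=(k,k+a,l,l+b)$. Put
$$
g_i(u):=t_i+(1-t_i)u, \qquad G(u):=u^{-l}g_1(u)\dots g_m(u),
$$
and let $\pi:R\to\C[t_1,\dots,t_m]$ be the substitution $\Phi(u)\mapsto G(u)$. The
Taylor coefficients of $u^lG(u)$ at $u=1$ are the elementary symmetric polynomials
in the $1-t_i$. Hence $\pi$ identifies the quotient
$\C[\varphi_{-l},\dots,\varphi_k]/(\varphi_{-l}+\dots+\varphi_k-1)$ of $R$ with the
algebra of symmetric polynomials. Writing $\pd_i:=\pd/\pd t_i$, define the Jacobi
operator by
$$
D^{(a,b)}_m:=\sum_{i=1}^m\left(t_i(1-t_i)\pd_i^2+\bigg[b+1-(a+b+2)t_i
+\sum_{j:\,j\ne i}\frac{2t_i(1-t_i)}{t_i-t_j}\bigg]\pd_i\right).
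$$

\begin{proposition}
One has $\pi\circ\D=D^{(a,b)}_m\circ\pi$.
\end{proposition}

\begin{proof}
Both sides kill $I_{m+1}$, so it suffices to compare them on $\Rpol$. By the chain
rule, this amounts to the two equalities
$$
\pi A(u,v)=\sum_it_i(1-t_i)\,\pd_iG(u)\,\pd_iG(v), \qquad LG=D^{(a,b)}_mG.
$$
Note that $\pd_iG=(1-u)G/g_i$ and $\pd_i^2G=0$.

All but finitely many coefficients of $A(u,v)$ lie in $I_m$. So the first equality is
one between Laurent polynomials, and may be checked after multiplication by $u-v$.
Then it follows from \eqref{eqKey} and
$$
\frac{ug_i'(u)}{g_i(u)}-\frac{vg_i'(v)}{g_i(v)}
=\frac{t_i(1-t_i)(u-v)}{g_i(u)g_i(v)}.
$$

For the second equality, expand $G$ into $2^m$ terms. On each term, $k-\theta$ counts
the factors $t_i$ and $\theta+l$ counts the factors $(1-t_i)u$. Next,
$r_+(\theta)=x(x-1)+(a+1)x$ with $x=k-\theta$, and $r_-(\theta)=y(y-1)+(b+1)y$ with
$y=\theta+l$. Hence
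$$
\frac{LG}{(1-u)G}=\sum_i\frac{(b+1)(1-t_i)-(a+1)t_i}{g_i}
+2\sum_{i<j}\frac{(1-t_i)(1-t_j)u-t_it_j}{g_ig_j}.
$$
The same expression results for $D^{(a,b)}_mG$ in place of $LG$, because
\[
t_i(1-t_i)g_j-t_j(1-t_j)g_i=(t_i-t_j)\bigl((1-t_i)(1-t_j)u-t_it_j\bigr). \qedhere
\]
\end{proof}

\end{document}
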